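\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\ep}{\epsilon}
\newcommand{\cF}{{\cal F}}
\newcommand{\cN}{{\cal N}}
\newcommand{\kq}{k\!\cdot\!q}
\newcommand{\lqq}{l\!\cdot\!q}
\allowdisplaybreaks
\begin{document}

\begin{center}
{\Large\bf Muon anomalous magnetic moment at two loops\\[4pt]
in models with singlet and doublet fermions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Singlet fermions give a mass-enhanced contribution to the muon anomalous magnetic moment only if non-singlet leptons accompany them. For neutral singlets and vectorlike doublets the leading one-loop term is known to vanish, and only the top quark part of the two-loop term has been calculated. We obtain the electroweak gauge and Higgs self-coupling parts in closed form for any ratio of the heavy masses, which completes the two-loop term at third order in the new Yukawa couplings. The new parts are as large as the top quark part, and they contain a logarithm of the heavy mass over $m_W$ that had been argued to be absent.
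\end{abstract}

With the final Fermilab data \cite{exp}, the world average for the anomalous magnetic moment of the muon stands at
\begin{equation}
a_\mu^{exp}=116\,592\,071.5(14.5)\cdot10^{-11}.
\end{equation}
The current standard model evaluation \cite{wp} gives
\begin{equation}
a_\mu^{SM}=116\,592\,033(62)\cdot10^{-11},
\end{equation}
so that
\begin{equation}\label{diff}
a_\mu^{exp}-a_\mu^{SM}=38(63)\cdot10^{-11}.
\end{equation}
The measurement now constrains the many models once proposed to explain an excess \cite{rev}, and for this purpose their leading predictions must be known.

Among the smallest of these models is that of Rajpoot \cite{raj}, who added a vectorlike charged singlet and used a one-loop formula enhanced by the ratio of its mass to $m_\mu$. This enhancement does not survive diagonalization of the masses. However many singlets join the second family, the right-handed singlets of charge $-1$ outnumber the left-handed ones by one. One combination $\mu_R$ therefore has no gauge invariant mass, and its only non-gauge interaction is the muon Yukawa coupling. The phase symmetry of $\mu_R$ then makes the dipole moment proportional to that coupling at every loop order. The one-loop effect of a singlet is indeed small \cite{single}.

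The enhancement is recovered by adding a vectorlike doublet \cite{kan,dr}. With a charged singlet it appears at one loop. M\"ohling \cite{moh} has recently found the two-loop Yukawa corrections to this case, leaving the gauge corrections at leading logarithmic accuracy. With a neutral singlet the one-loop term of order $1/M^2$ vanishes. This ``magic zero'' was analysed by Arkani-Hamed and Harigaya \cite{ahh} and further in \cite{craig,dvp}. The leading term for heavy fermions thus arises at two loops. Its top quark part was obtained in \cite{ahh}, where the gauge and Higgs self-coupling parts were left as an open problem. Photonic two-loop corrections to scalar--fermion loops are known \cite{pho}, but they do not include the $W$ and $Z$ exchanges needed here. In this note we calculate the missing parts.

The new fields are Dirac fermions with the $SU(3)\times SU(2)\times U(1)$ assignments
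\begin{equation}
N\sim(1,1,0),\qquad L\sim(1,2,-\tfrac12),\qquad Q=T_3+Y .
\end{equation}
They couple to the muon doublet $\ell$, to $\mu_R$ and to the Higgs doublet through
\begin{equation}\label{lag}
-{\cal L}=M_N\bar NN+M_L\bar LL+\Big[y_L\bar\ell\tilde HN+\bar N\tilde H^\dagger(yP_R+y'P_L)L+y_R\bar LH\mu_R+{\rm h.c.}\Big].
\end{equation}
Here $H=(\phi^+,v+\phi^0)$, $\tilde H=i\sigma_2H^*$ and $v=174$ GeV. All fermion masses are real and positive. The Higgs potential contains $\lambda(H^\dagger H)^2$, and $y_t$ is the top Yukawa coupling. We write
\begin{equation}
x=M_N^2/M_L^2,\qquad w=yM_N/M_L,\qquad s=y'+w .
\end{equation}

Our result is as follows. For $M_N,M_L\gg v$, the two-loop contribution of order $1/M^2$ that is cubic in the new Yukawa couplings is
\begin{equation}\label{main}
\Delta a_\mu=\frac{2m_\mu v}{(16\pi^2)^2M_L^2}\,{\rm Re}\big[y_Ly_R\,(wF+y'F')\big],
\end{equation}
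where standard Yukawa couplings other than $y_t$ are neglected, and
\begin{align}
F={}&\tfrac32y_t^2I_1+2\lambda J_0+\frac{I_2}{4}\Big[(g^2-3g'^2)\ln\frac{M_L^2}{m_Z^2}+2g^2\ln\frac{M_L^2}{m_W^2}\Big]\nonumber\\
&+\frac{g^2}{8}\big[14J_0+10J_1-2J_3-2(K_0-K_1)+4K_2-20I_1+7I_2-2I_3\big]\nonumber\\
&+\frac{g'^2}{24}\big[2J_1-2J_0+14J_3+26(K_0-K_1)-36K_2-12K_3-30I_1-9I_2\big],\label{Fw}\\
F'={}&\tfrac32y_t^2I_1-\lambda J_1\nonumber\\
&+\frac{g^2}{8}\big[2(J_0-J_3)-11J_1-8J_2+2(K_0-K_1)-8K_2-14I_1-2I_3\big]\nonumber\\
&+\frac{g'^2}{24}\big[11J_1-14(J_0-J_3)+26(K_0-K_1)-24K_3-24I_1-18I_2\big].\label{Fy}
\end{align}
The functions of $x$ are listed in Table 1 and are regular at $x=1$. Each diagram at this order contains one singlet and one doublet. With several of either, Eq.~(\ref{main}) is summed over all pairs.

\begin{table}[ht]
\centering\small\renewcommand{\arraystretch}{1.35}
\begin{tabular}{ll|ll}
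function & kernel & function & kernel\\\hline
$I_1=\ln x/(x-1)$ & $h$ & $J_3=(\pi^2/6-J_0)/(x-1)$ & $h\eta$\\
$I_2=(1-I_1)/(x-1)$ & $h^2$ & $K_0=[\pi^2/6-{\rm Li}_2(1-x)]/x$ & $\xi/u$\\
$I_3=(\frac12-I_2)/(x-1)$ & $h^3$ & $K_1={\rm Li}_2(1-x)/(1-x)$ & $h\xi$\\
$J_0=\pi^2/6+{\rm Li}_2(1-x)+\frac12\ln^2x$ & $\eta$ & $K_2=(1-K_1)/(x-1)$ & $h^2\xi$\\
$J_1=1+\ln x-xJ_0$ & $u\eta-1$ & $K_3=(1-\ln x-K_0)/x$ & $\xi/u^2-1/u$\\
$J_2=-\frac14-\frac12\ln x-xJ_1$ & $u^2\eta-u+\frac12$ & &
\end{tabular}
\caption{Each function equals $\int_0^\infty du\,({\rm kernel})/(u+x)$, with $h=1/(1+u)$, $\xi=\ln(1+u)$ and $\eta=\ln(1+1/u)$.}
\end{table}

To derive Eq.~(\ref{main}) we use the large mass expansion \cite{smi} in $d=4-2\ep$ Euclidean dimensions, with $M_L=1$. The answer has a hard part, in which both loop momenta are of the order of the heavy masses and $v$ is inserted once. It also has a soft part, which is a weak-scale loop with one insertion of an operator generated at one loop.

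We work in a constant electromagnetic field and in the background 't~Hooft--Feynman gauge \cite{bfm}, where gauge and Goldstone bosons do not mix. For a field of charge $-1$ let
\[
\Pi_\alpha=-iD_\alpha,\qquad \cF_{\alpha\beta}=[\Pi_\alpha,\Pi_\beta],\qquad \sigma=\tfrac12\gamma_\alpha\gamma_\beta\cF_{\alpha\beta},
\]
so that $\slashed\Pi^2=\Pi^2+\sigma$. Write the effective action as
\begin{equation}
y_Ly_Rv\;\bar\mu_L\,(R_0+R_1\Pi^2+R_2\sigma)\,\mu_R+{\rm h.c.}
\end{equation}
The constant $R_0$ is absorbed in $m_\mu$. On shell $\Pi^2\to-\sigma$, and therefore
$\Delta a_\mu=2m_\mu v\,{\rm Re}[y_Ly_R(R_2-R_1)]$.

To first order in the field, the propagators of a scalar, a vector, a light fermion and $L$ are
\begin{gather}
\Delta(k)=\frac1{k^2},\qquad D_{\alpha\beta}(k)=\frac{\delta_{\alpha\beta}}{k^2}-\frac{2\cF_{\alpha\beta}}{k^4},\nonumber\\
S(k)=\frac{\slashed k}{k^2}-\frac{\{\slashed k,\sigma\}}{2k^4},\qquad
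S_L(k)=\frac{\slashed k+i}{k^2+1}-\frac{\{\slashed k+i,\sigma\}}{2(k^2+1)^2}.
\end{gather}
A factor $-i$ has been removed from the fermion propagators, and the field terms are dropped on neutral lines. The $N$ propagator and the middle vertex of Eq.~(\ref{lag}) together give $(y'\slashed k+iw)/(k^2+x)$. The remaining chiral projectors only select the terms with an even number of Dirac matrices, so $\gamma_5$ plays no further role.

We route the external momentum $p=\Pi$ along the path of the electric charge. A diagram is then an ordered product of functions of $\Pi$, which we expand to second order using
\begin{equation}\label{rule1}
p_\alpha p_\beta\to-\frac{\delta_{\alpha\beta}}{d}\,\sigma+\frac12\cF_{\alpha\beta}.
\end{equation}
Here $p_\alpha$ comes from the factor further to the left, and $\sigma$ stands outside the Dirac chain. The second term is absent if both momenta come from one propagator. For loop momenta $a,b,c,e$ the rotational averages are
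\begin{equation}\label{rule2}
a_\alpha b_\beta\to\frac{a\cdot b}{d}\,\delta_{\alpha\beta},\qquad
\cF_{\alpha\beta}a_\alpha b_\beta\,\slashed c\slashed e\to\frac{2\sigma\,[(a\cdot c)(b\cdot e)-(a\cdot e)(b\cdot c)]}{d(d-1)}.
\end{equation}
We also use $\gamma_\alpha\Gamma_n\gamma_\alpha=(-1)^n(d-2n)\Gamma_n$ for an antisymmetrized product of $n$ Dirac matrices.

Since $N$ is neutral, $p$ never flows through it, and its momentum $k$ can be integrated last. Let $l$ be the other loop momentum, and set
\begin{equation}
q=l-k,\quad u=k^2,\quad t=l^2,\quad r=q^2,\quad z=k\cdot l,\quad E=t+1,\quad G=\frac{ut-z^2}{d-1}.
\end{equation}
We take out $1/16\pi^2$ for each loop and use $\int_l=e^{\gamma_E\ep}\int d^dl/\pi^{d/2}$. Each contribution is described by a kernel $f(u)$, defined by
\begin{equation}\label{ker}
R_2-R_1=\frac4d\int_k\frac{f(u)}{u(u+x)}\;\longrightarrow\;\int_0^\infty\frac{f(u)\,du}{u+x}.
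\end{equation}
The limit $d\to4$ is justified below.

By hypercharge conservation, a single $v$ on the fermion line sits at either the $N$--$L$ vertex or the $L$--$\mu_R$ vertex. In the first case the numerator of the $N$ propagator and the adjacent $L^0$ propagator combine to
\begin{equation}
\cN=A_0+iA_1\slashed k,\qquad A_0=(y'u-w)h,\qquad A_1=sh .
\end{equation}
In the second case we use a field redefinition of the kind employed in \cite{craig}. With the quantum gauge field $a$ included in $\Pi$, it amounts to the identities
\begin{equation}
S_L=i-iS_L\slashed\Pi,\qquad \slashed\Pi\,\langle H\rangle\mu_R=\langle H\rangle\,\slashed\Pi\mu_R+\slashed a\,\langle H\rangle\mu_R .
\end{equation}
The term $\slashed\Pi\mu_R$ is removed by the equation of motion. The last term is a vertex, labelled $v$, which emits a $W$ or $Z$. Diagrams with this vertex contain the factor $B=w-iy'\slashed k$. The contact term $i$ combines with those diagrams of the first case in which no gauge boson touches $L$. Because $\tilde H^\dagger H=0$, it replaces $S_L(k)$ by $S_L(k)-i$ in them, and hence $\cN$ by the scalar $\bar A=suh$.

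The one-loop diagram is thus $\bar A\,\Delta(p-k)$. Since $\partial^2(1/k^2)=4\ep/k^4$, its kernel is
\begin{equation}\label{f1}
f_1=-\ep\,sh/2 .
\end{equation}
This is the magic zero.

The two-loop gauge diagrams are listed in Table 2. They are named after the two places where the gauge boson ends, and a subscript $W$ marks charged exchange. The table contains every pairing, except those that are scaleless and the scalar self-energy, which is treated next. The group factors are built from
\begin{equation}
c_1=g'^2/2,\qquad c_2=g^2/2,\qquad c_\pm=(c_1\pm c_2)/2,\qquad c_0=c_++c_2 .
\end{equation}

\begin{table}[ht]
\centering\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lrl}
 & factor & integrand\\\hline
$\phi\mu$ & $c_1$ & $\bar A\,r^{-1}\Delta(p+k)(2p+k+l)_\alpha\Delta(p+l)S(p+q)\gamma_\alpha$\\
$\ell\phi$ & $c_+$ & mirror image of $\phi\mu$\\
$\ell\phi_W$ & $c_2$ & $\bar A\,t^{-1}\gamma_\alpha S(q)D_{\alpha\beta}(p-q)(p+k+l)_\beta\Delta(p+k)$\\
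$\ell\mu$ & $c_1$ & $\bar A\,r^{-1}\gamma_\alpha S(p+q)\Delta(p+l)S(p+q)\gamma_\alpha$\\\hline
$L\phi$ & $c_-$ & $r^{-1}\Delta(p-k)(2p-k-l)_\alpha\Delta(p-l)\,\cN\gamma_\alpha S_L(l)$\\
$L\phi_W$ & $-c_2$ & $t^{-1}\Delta(p-k)(p-k-l)_\alpha D_{\alpha\beta}(p+q)\,\cN\gamma_\beta S_L(p+l)$\\
$L\ell$ & $c_-$ & $r^{-1}\gamma_\alpha S(p-q)\Delta(p-l)\,\cN\gamma_\alpha S_L(l)$\\
$L\ell_W$ & $-c_2$ & $t^{-1}\gamma_\alpha S(-q)\,\cN\gamma_\beta D_{\alpha\beta}(p+q)S_L(p+l)$\\
$L\mu$ & $c_1$ & $r^{-1}\Delta(p-k)\,\cN\gamma_\alpha S_L(l)S(p+q)\gamma_\alpha$\\
$LL$ & $c_0$ & $r^{-1}\Delta(p-k)\,\cN\gamma_\alpha S_L(l)\gamma_\alpha S_L(k)$\\
$LL_W$ & $c_2$ & $u^{-1}\cN\gamma_\alpha\big[2\cF_{\alpha\beta}(\slashed l+i)/(r^2E)-\delta_{\alpha\beta}\{\slashed l+i,\sigma\}/(2rE^2)\big]\gamma_\beta S_L(k)$\\\hline
$v\phi$ & $c_-$ & $-t^{-1}\Delta(p-k)(2p+q-k)_\alpha\Delta(p+q)\,BS_L(p+l)\gamma_\alpha$\\
$v\phi_W$ & $-c_2$ & $-r^{-1}\Delta(p-k)(p+q-k)_\alpha D_{\alpha\beta}(p-l)\,BS_L(l)\gamma_\beta$\\
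$v\ell$ & $c_-$ & $-t^{-1}\gamma_\alpha S(p+l)\Delta(p+q)\,BS_L(p+l)\gamma_\alpha$\\
$v\ell_W$ & $-c_2$ & $-r^{-1}\gamma_\alpha S(l)\,BS_L(l)\gamma_\beta D_{\alpha\beta}(p-l)$\\
$vL$ & $c_-$ & $-t^{-1}\Delta(p-k)\,BS_L(p)\gamma_\alpha S_L(p+l)\gamma_\alpha$\\
$vL_W$ & $-c_2$ & $-\Delta(p-k)\,BS_L(p)\gamma_\alpha S_L(l)\gamma_\beta D_{\alpha\beta}(p-l)$
\end{tabular}
\caption{Hard gauge diagrams, without the common factor $1/(u+x)$. Factors containing $p$ are charged and act in the order shown. $LL_W$ is the field-dependent part of the closed $L^-W^+$ loop. The rest of that loop is included in $LL$.}
\end{table}

Consider first the diagrams proportional to $\bar A$. The gauge and top loops on the scalar line add $(2c_0-3y_t^2)(1/\ep+\ldots)(k^2)^{-1-\ep}$ to $\Delta(k)$. They have no term linear in the field, since no scalar can be formed from $\cF_{\alpha\beta}$ and one momentum. Their kernel is $(3y_t^2-2c_0)sh$.

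In $\ell\mu$ we shift $p$ to the gauge line. Then $R_1$ carries a factor $\ep$ from $\partial^2(1/r)$, and $R_2$ carries one from $\gamma_\alpha\sigma\gamma_\alpha$. Both reduce by partial integration to the finite integral $\int_l1/(tr^3)$, so the kernel vanishes.

For the other diagrams, omitting group factors, Eqs.~(\ref{rule1}) and (\ref{rule2}) give
\begin{align}
f_{\phi\mu}=f_{\ell\phi}&=\int_l\frac{\bar A}{tr^2}\Big[6-d-\frac{\frac\ep2r(t^2-u^2)+z(t-u)^2+2G(u+t+r)}{utr}\Big]=-2sh,\nonumber\\
f_{\ell\phi_W}&=\int_l\frac{\bar A}{tr^2}\Big[\frac{(t-u)\kq+2G}{ur}-1-(t-u)\Big(\frac{2+\ep}{2r}+\frac{\ep}{2u}\Big)\Big]=-\frac52sh .
\end{align}
We have used
\begin{equation}\label{massless}
\int_l\frac1{t^mr^n}=e^{\gamma_E\ep}u^{d/2-m-n}\,\chi(m)\chi(n)\chi(d-m-n),\qquad \chi(n)=\frac{\Gamma(d/2-n)}{\Gamma(n)}.
\end{equation}
The total for this class is
\begin{equation}\label{fA}
f_{\bar A}=\big(3y_t^2-2c_0-2c_1-2c_+-\tfrac52c_2\big)\,sh .
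\end{equation}

For the diagrams with $L$ in the inner loop, define
\begin{gather}
P=t+z,\qquad P'=u+z,\qquad U=y'k+wl,\qquad \rho=U\cdot(l-2k),\qquad \kappa=y'+2w,\nonumber\\
\Omega=\frac1{ur}+\frac1{uE}+\frac1{rE},\qquad
\Theta=\frac\ep{2u}+\frac\ep{2r}-\frac{\kq}{ur}-\frac z{uE}+\frac{\lqq}{rE},\nonumber\\
X=\Big(\frac{d-2}r-\frac{\ep d}{2u}\Big)\lqq-\frac{2z}u+\frac{d\,(\kq)(\lqq)+2\ep G}{ur},\nonumber\\
Z=(d-2)\Big[\Big(\frac1r-\frac\ep{2u}\Big)\kq+\frac{(\kq)^2-G}{ur}\Big].
\end{gather}
Let $\tilde X$ and $\tilde Z$ be $X$ and $Z$ with $k\leftrightarrow l$, which sends $q$ to $-q$. The same rules give, up to terms that vanish at $d=4$,
\begin{align}
f_{L\phi}&=\int_l\frac{A_0[\frac\ep2(u+t)P+z^2-G-zt]-A_1[\frac\ep2(u+t)P'+z^2-G-zu]}{ut^2rE},\nonumber\\
f_{L\phi_W}&=\int_l\frac1{trE}\Big[(A_0P-A_1P')\Theta+(A_0-A_1)G\Omega\nonumber\\*
&\hspace{6em}-A_0\Big(\frac Pr+\frac P{E^2}+\frac zu\Big)-A_1\Big(\frac{2z}r+\frac{tP'}{E^2}+\frac zE\Big)\Big],\nonumber\\
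f_{L\mu}&=\int_l\frac{A_0X+A_1Z}{r^2E},\qquad f_{L\ell}=-u\int_l\frac{A_0\tilde Z+A_1\tilde X}{tr^2E},\nonumber\\
f_{L\ell_W}&=-\int_l\frac u{tr^2E}\Big\{(d-2)A_0\Big[\Big(\frac{2+\ep}{2r}-\frac1{E^2}\Big)\lqq+\frac{(\lqq)^2-G}{rE}\Big]\nonumber\\*
&\hspace{6em}+A_1\Big[d\,\kq\,\Big(\frac{2+\ep}{2r}+\frac t{E^2}+\frac{\lqq}{rE}\Big)+\frac{2\ep G}{rE}\Big]\Big\},\nonumber\\
f_{LL_W}&=-\int_l\frac h{rE}\Big[(dA_0-2\ep uA_1)\Big(\frac1r+\frac\ep{2E}\Big)+(d-2)(A_0-A_1)z\Big(\frac1r+\frac{1+\ep}{2E}\Big)\Big],\nonumber\\
f_{v\phi}&=\int_l\frac1{trE}\Big[\rho\Theta+\kappa G\Omega-\frac\rho{E^2}-\frac{2U\!\cdot\!q}r-\frac{2U\!\cdot\!l}E+w\Big(d-3+\frac zu+\frac{\kq}r\Big)\Big],\nonumber\\
f_{v\phi_W}&=\int_l\frac{\rho\,[P'+\frac\ep2(u+t)]+u\,U\!\cdot\!l-\kappa G}{ut^2rE},\nonumber\\
f_{v\ell}&=2\ep u\int_l\frac{U\!\cdot\!l}{t^3rE},\qquad f_{v\ell_W}=4u\int_l\frac{U\!\cdot\!l}{t^3rE},\nonumber\\
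f_{vL}&=-w\int_l\frac{2\ep}{tE}\Big(\frac1t+\frac1u\Big),\qquad f_{vL_W}=-w\int_l\frac1{tE}\Big(\frac4t+\frac{2\ep}u\Big).\label{red}
\end{align}
In $v\ell$ we again shifted $p$ to the gauge line. The only pole is then at $l\to0$, where the enclosed chain, averaged over the direction of $k$, tends to the constant $(w+y'/2)/u$. In $vL$ and $vL_W$, terms with $\slashed\Pi$ next to an external muon vanish on shell. In $LL$ only $\Delta(p-k)$ depends on $p$. It supplies a factor $\ep$, so only the pole $(4i-\slashed k)/\ep$ of the self-energy is needed.

After substituting $z=(u+t-r)/2$ and taking partial fractions, every integral in Eq.~(\ref{red}) is either of the form (\ref{massless}) or is obtained from the following, and their derivatives in $b$, at $b=1$:
\begin{align}
\int_l\frac1{t+b}&=-b\Big(\frac1\ep+1-\ln b\Big),\nonumber\\
\int_l\frac1{(t+b)r}&=\frac1\ep+2-\ln(u+b)-\frac bu\ln\Big(1+\frac ub\Big),\nonumber\\
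\int_l\frac1{(t+b)r^2}&=\frac1{u+b}\Big[-\frac1\ep+\ln(u+b)-\frac bu\ln\Big(1+\frac ub\Big)\Big],\nonumber\\
\int_l\frac1{(t+b)r^3}&=\frac{b\,[1/\ep+1+\ln b-2\ln(u+b)]-u}{(u+b)^3}.
\end{align}
The results are given in Table 3, with $\delta=1/\ep$.

\begin{table}[ht]
\centering\footnotesize\renewcommand{\arraystretch}{1.6}
\begin{tabular}{lll}
 & coefficient of $A_0$ & coefficient of $A_1$\\\hline
$L\phi$ & $\frac{1+u}{3u}+\frac\xi{6u^2}-(\frac12+\frac u3)\eta$ & $\frac{2u-1}{3u}+\frac{2+3u}{6u^2}\xi-\frac u6\eta$\\
$L\phi_W-L\phi$ & $2h(\delta-\xi+\frac\xi u)+(1+\frac u2)\eta-\frac12$ & $2h(\delta-2\xi)+(2-\frac{3u}2)\eta+\frac12$\\
$L\ell$ & $h^2(2\xi-\delta+1-2u^2)+(2u-1)\eta$ & $uh^2(\delta-2\xi)+u\eta-3uh-h^2$\\
$L\ell_W$ & $h^2(\delta-2\xi-\frac12-u+u^2)+\eta-1$ & $h^2[(2+3u)(2\xi-\delta)-2u]+(u-2)\eta-2+3uh$\\
$L\mu$ & $h^2\frac{u^2-2u-1}{u^2}\xi-h^2(\delta+1)-\frac1u$ & $uh^2\delta-h-h^2+\frac2u-h^2\frac{u^3+3u+2}{u^2}\xi$\\
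$LL$ & $h\frac{u+4}{2u}$ & $\frac32h$\\
$LL_W$ & $h^2(4+2u)\delta-h+h^2\frac{3-3u-2u^2}u\xi$ & $-2uh^2\delta-h+h^2\frac{1-u+2u^2}u\xi$\\[6pt]
 & coefficient of $y'$ & coefficient of $w$\\\hline
$v\phi$ & $\frac56+\frac1{3u}-\frac\xi{3u^2}+\frac u6\eta$ & $\frac2{3u}-\frac13-\frac\xi{6u^2}+(\frac12+\frac u3)\eta$\\
$v\phi_W-v\phi$ & $2\delta+\frac12+(2+\frac{3u}2)\eta$ & $(1+u)\eta-1$\\
$v\ell$ & $-1$ & $-2$\\
$v\ell_W$ & $-2\delta-2-2u+2(u^2-1)\eta$ & $-4\delta-4(1+u)\eta$\\
$vL$ & $0$ & $2-\frac2u$\\
$vL_W$ & $0$ & $4\delta+4-\frac2u$
\end{tabular}
\caption{Kernels of the diagrams with $L$ in the inner loop, without group factors.}
\end{table}

Let $\Sigma_n$ be the sum of the five kernels with group factor $c_-$. Let $\Sigma_W$ be the sum of the five with factor $-c_2$, minus $f_{LL_W}$. Then
\begin{align}
\Sigma_n={}&y'\Big[-\frac{11}6+4h-2h^2+\frac{h\xi}{3u}+\frac{11u-14+14h}6\eta\Big]\nonumber\\*
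&+w\Big[h^2(\delta-2\xi-1)-\frac13-\frac2u+\frac{h\xi}{3u}+\frac{u-1+7h}3\eta\Big],\nonumber\\
\Sigma_W={}&y'\Big[-2u-\frac56+h-\frac{h^2}2+\frac{h^3}2+\Big(2h^2-\frac{2h}{3u}\Big)\xi+\frac{12u^2+11u+4-4h}6\eta\Big]\nonumber\\*
&+w\Big[h^2\delta+\frac83-\frac2u+3h-2h^2+\frac{h^3}2+\frac{h\xi}{3u}-\frac{10+8u+2h}3\eta\Big].
\end{align}

The insertion of $v$ may also sit at the quartic Higgs vertex, with three scalars attached to the fermion line. The diagrams with $L^0$ and with $L^-$ have opposite signs, and their sum is
\[
-2i\lambda\,\Delta(p-k)\big[r^{-1}\Delta(p-l)BS_L(l)-t^{-1}\Delta(p+q)BS_L(p+l)\big].
\]
A shift of $l$ shows that $R_1$ cancels between them. The remainder is finite:
\begin{align}
f_\lambda&=-2\lambda\int_l\frac1{trE}\Big[y'\Big(G\Omega+\frac G{ut}-\frac12+\frac{\kq}{2r}+\frac z{2E}\Big)-\frac wE\Big]\nonumber\\*
&=\lambda\,[\,y'(1-u\eta)+2w\eta\,].
\end{align}

Although Eq.~(\ref{f1}) vanishes at $d=4$, it leaves finite counterterm contributions. In the $\overline{\rm MS}$ scheme a bare parameter is the renormalized one times $1+\gamma/2\ep$, where $\gamma/16\pi^2$ is its logarithmic derivative with respect to the scale. The standard one-loop values are $\gamma=3y_t^2-3c_0$ for $y_L$, $y$ and $y'$, $\gamma=3y_t^2-3c_0-3g'^2$ for $y_R$, and $\gamma=-6c_0$ for $M_L$. The mass $M_N$ is not renormalized at this order. Since both $w$ and $h$ depend on $M_L$, we find
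\begin{equation}
f_{ct}=\tfrac14(9c_0+3g'^2-9y_t^2)\,sh-\tfrac32c_0\,wh-3c_0\,sh^2 .
\end{equation}

We turn to the soft part. No dimension-six operator cubic in the new couplings arises at tree level, again because $\tilde H^\dagger H=0$. At one loop there are two dipole operators,
\begin{equation}
O_\ell=\bar\ell\,\sigma_\ell H\mu_R,\qquad O_H=\bar\ell\,\sigma_HH\mu_R,
\end{equation}
where $\sigma_\ell$ and $\sigma_H$ are formed like $\sigma$ from the electroweak covariant derivatives of $\ell$ and $H$. The other operators generated, $\bar\ell H\mu_RH^\dagger H$ and scalar four-fermion operators, give no one-loop dipole moment without a light Yukawa coupling. Only $O_\ell$ contains the photon dipole, so its kernel is $f_1$.

The coefficient of $O_H$ does not vanish. To find it, take an on-shell neutral gauge field under which the left-handed muon has charge zero, while $\mu_R$ and $L^0$ have charge one. Let it carry away momentum $q$ with polarization $\varepsilon$, and give the Higgs field zero momentum. Then $\sigma_H=-\slashed\varepsilon\slashed q$, and only emission from $L^0$ contributes. To first order in $p$ and $q$, the Dirac equation gives
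\[
-\cN\slashed\varepsilon\,S_L(k+q)\Delta(p-k)\;\to\;-\frac h{ud}\big[(d-2)A_0-2uh(A_0+A_1)\big]\slashed\varepsilon\slashed q .
\]
As $A_0+A_1=y'$, the kernel of $O_H$ is $-f_2$, where
\begin{equation}\label{f2}
f_2=\tfrac12h\,(wh+\ep A_0).
\end{equation}
The magic zero therefore protects the photon dipole but not the $W$ and $Z$ dipoles.

The weak-scale loop of a dipole operator is known \cite{ps}, and we rederive it in the present scheme. The relevant vertices of $O_H$ are $\gamma_{\alpha\beta}([\Pi_\alpha,a_\beta]+a_\alpha a_\beta)\langle H\rangle$, with $\gamma_{\alpha\beta}=\frac12[\gamma_\alpha,\gamma_\beta]$. Put $T_V=\delta+1-\ln m_V^2$, and include the $W$ mass in $D_{\alpha\beta}$. The dipole parts of the three loops are
\begin{align}
\int_q\frac{\gamma_\beta S(p+q)\gamma_{\alpha\beta}q_\alpha}{q^2+m_Z^2}&\to\frac{4(d-2)}d\,T_Z,\nonumber\\
\int_l\gamma_\nu S(l)\gamma_{\alpha\beta}D_{\nu\beta}(p-l)(p-l)_\alpha&\to\frac{2(d-2)^2}d\,T_W,\nonumber\\
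\int_l\gamma_{\alpha\beta}D_{\alpha\beta}(l)&\to-2(d-2)\,T_W .
\end{align}
The first has group factor $c_-$ and its mirror image has $c_1$. The other two have $c_2$.

Since $f_1$ is of order $\ep$, only the ultraviolet pole of the loop with $O_\ell$ matters. It is fixed by the known running of the dipole operators \cite{ajmt}, which for the coefficients of $O_\ell$ and $O_H$ reads
\begin{equation}\label{rg}
16\pi^2\frac{dC_\ell}{d\ln\bar\mu}=(c_0+3g'^2+3y_t^2)\,C_\ell+3(g^2-g'^2)\,C_H .
\end{equation}
Altogether
\begin{equation}\label{soft}
f_{soft}=\tfrac14(c_0+3g'^2+3y_t^2)\,sh-\frac{4(d-2)}d\,f_2\,\big[(c_-+c_1)T_Z-c_2T_W\big].
\end{equation}

The complete kernel is
\begin{equation}\label{total}
f=f_{\bar A}+c_-\Sigma_n-c_2\Sigma_W+c_1f_{L\mu}+c_0f_{LL}+f_\lambda+f_{ct}+f_{soft}.
\end{equation}
The pole $(c_-+c_1-c_2)wh^2/\ep$ of the hard diagrams cancels that of Eq.~(\ref{soft}) for every $u$. To take $\ep\to0$ inside Eq.~(\ref{ker}), we must still show that the $k$ integral has no pole from either endpoint.

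At $u\to0$ the only dangerous term comes from $\partial^2\Delta(p-k)$. It multiplies the rest of the diagram at zero momentum. Summed over $L\phi$, $v\phi$, $vL$ (with their $W$ partners), $L\mu$ and $LL$, this is
\[
\big[(c_--c_2)(1-1+d)-dc_1+dc_0\big]\,w\int_l\frac1{tE}=0
\]
for every $d$.

At $u\to\infty$ only the $v$ diagrams have kernels that do not decrease. The constant terms come from the region where the $N$--$\phi$ loop shrinks to the operators $\bar\ell L$ and $\bar\ell\slashed\Pi L$. These operators, and their counterterms, are removed by a linear redefinition of the doublets, which at this order only shifts the muon Yukawa coupling. The constant terms therefore also cancel for every $d$.

We may thus set $d=4$ in Eq.~(\ref{total}). It is then a linear combination of the kernels in Table 1, and integration gives Eqs.~(\ref{Fw}) and (\ref{Fy}).

The calculation passes four checks. First, the pole of the hard diagrams, which involves six rows of Table 2, reproduces the coefficient $3(g^2-g'^2)$ in Eq.~(\ref{rg}). This coefficient was not used as an input. Second, the $y_t^2$ terms reproduce Eq.~(14) of \cite{ahh}, where $Y_LY_R$ corresponds to $-y_Ly_R$. Third, a diagram and its $W$ partner have the same $R_1$, although $p$ is routed differently in them. Their difference can therefore be found from $R_2$ alone. For $\ell\phi$, $L\phi$, $L\ell$ and $v\phi$ this agrees with the entries above.

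The fourth check is the limit $M_N\gg M_L$. Integrating out $N$ leaves the operators $\bar\ell\tilde H\tilde H^\dagger L$ and $\bar\ell\sigma_\ell L$, whose one-loop contributions cancel. Projected on the photon dipole, their gauge anomalous dimensions are $3g^2-12c_0$ and $10c_0-4g^2$. The first also mixes into the second through diagrams of the Barr--Zee type \cite{bz}. The gauge coefficient of $(\ln x)/x$ in $F$ must then be
\begin{equation}
\tfrac14(3g^2-12c_0)-\tfrac14(10c_0-4g^2)+(2c_++c_2)=-\tfrac18(11g^2+7g'^2),
\end{equation}
where the third term is the mixing. This equals the gauge coefficient of $w/u$ in Eq.~(\ref{total}) at large $u$.

The size of the effect is most easily seen at $M_N=M_L=M$, where $w=y$. With $\zeta=\pi^2/6$,
\begin{align}
F={}&\frac32y_t^2+2\zeta\lambda+\frac{12\zeta-37}{48}g^2+\frac{68\zeta-131}{48}g'^2+\frac{g^2-3g'^2}8\ln\frac{M^2}{m_Z^2}+\frac{g^2}4\ln\frac{M^2}{m_W^2},\nonumber\\
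F'={}&\frac32y_t^2+(\zeta-1)\lambda+\frac{21\zeta-65}{24}g^2+\frac{25\zeta-58}{24}g'^2 .
\end{align}
Take $M=10$ TeV and the representative values $y_t^2=0.60$, $g^2=0.39$, $g'^2=0.135$ and $\lambda=0.07$. The top quark alone gives $F=F'=0.90$. The full expressions give
\begin{equation}\label{num}
\Delta a_\mu\simeq1.5\cdot10^{-11}\;{\rm Re}\big[y_Ly_R\,(1.86\,y+0.36\,y')\big].
\end{equation}
One coefficient is doubled and the other is reduced by 60\%. For comparison, the one-loop term of order $1/M^4$ found in \cite{ahh} adds $-0.22$ to each coefficient at this mass. It takes over for masses below a few TeV, where it must be added to Eq.~(\ref{main}).

Two features of the earlier result change. Both the top quark term and the $1/M^4$ term depend on $y$ and $y'$ only through $s=w+y'$, and so vanish together at $s=0$. Since $F\neq F'$, the full result does not vanish there. It was also argued in \cite{ahh} that no $\ln(M/m_W)$ appears at two loops. Equation (\ref{Fw}) contains this logarithm, because the weak dipole of Eq.~(\ref{f2}) mixes into the photon dipole.

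For couplings of order one, Eq.~(\ref{num}) lies well inside the range of Eq.~(\ref{diff}). The same amplitude gives an electric dipole moment,
\begin{equation}
|d|=\frac{ev\,\big|{\rm Im}[y_Ly_R(wF+y'F')]\big|}{(16\pi^2)^2M_L^2},
\end{equation}
and the formula holds for the electron if $y_L$ and $y_R$ are its couplings. The prefactor is $1.4\cdot10^{-28}\,e\,$cm at $M_L=10^3$ TeV, while the limit is $|d_e|<4.1\cdot10^{-30}\,e\,$cm \cite{edm}. This measurement therefore reaches masses at which the $1/M^4$ term is negligible and the two-loop term is the leading prediction.

In conclusion, Eqs.~(\ref{main})--(\ref{Fy}) give the leading mass-enhanced dipole moments produced by any number of heavy neutral singlets and vectorlike doublets, at the lowest order in their Yukawa couplings. The gauge and Higgs self-coupling terms are comparable to the top quark term and have to be kept with it. We have not calculated the two-loop terms of fifth order in the new Yukawa couplings, which matter when these couplings are as large as $g$ or $y_t$.

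\begin{thebibliography}{99}
\bibitem{exp} Muon $g-2$ Collaboration, D.~P.~Aguillard et al., arXiv:2606.17323.
\bibitem{wp} R.~Aliberti et al., arXiv:2505.21476.
\bibitem{rev} P.~Athron, K.~M\"ohling, D.~St\"ockinger and H.~St\"ockinger-Kim, arXiv:2507.09289.
\bibitem{raj} S.~Rajpoot, hep-ph/0103069.
\bibitem{single} A.~Freitas, J.~Lykken, S.~Kell and S.~Westhoff, arXiv:1402.7065; C.~Biggio and M.~Bordone, arXiv:1411.6799.
\bibitem{kan} K.~Kannike, M.~Raidal, D.~M.~Straub and A.~Strumia, arXiv:1111.2551.
\bibitem{dr} R.~Derm\'\i\v sek and A.~Raval, arXiv:1305.3522.
\bibitem{moh} K.~M\"ohling, arXiv:2610.10841.
\bibitem{ahh} N.~Arkani-Hamed and K.~Harigaya, arXiv:2106.01373.
\bibitem{craig} N.~Craig, I.~Garcia Garcia, A.~Vainshtein and Z.~Zhang, arXiv:2112.05770.
\bibitem{dvp} L.~Delle Rose, B.~von Harling and A.~Pomarol, arXiv:2201.10572.
\bibitem{pho} P.~von Weitershausen, M.~Sch\"afer, H.~St\"ockinger-Kim and D.~St\"ockinger, arXiv:1003.5820.
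\bibitem{smi} V.~A.~Smirnov, Mod.\ Phys.\ Lett.\ A {\bf 10}, 1485 (1995).
\bibitem{bfm} A.~Denner, G.~Weiglein and S.~Dittmaier, hep-ph/9410338. For operator methods in external fields see V.~A.~Novikov, M.~A.~Shifman, A.~I.~Vainshtein and V.~I.~Zakharov, Fortsch.\ Phys.\ {\bf 32}, 585 (1984).
\bibitem{ps} G.~M.~Pruna and A.~Signer, arXiv:1408.3565; W.~Dekens and P.~Stoffer, arXiv:1908.05295.
\bibitem{ajmt} E.~E.~Jenkins, A.~V.~Manohar and M.~Trott, arXiv:1310.4838; R.~Alonso, E.~E.~Jenkins, A.~V.~Manohar and M.~Trott, arXiv:1312.2014. The terms needed are collected in Eqs.~(4.1) and (4.2) of \cite{moh}.
\bibitem{bz} S.~M.~Barr and A.~Zee, Phys.\ Rev.\ Lett.\ {\bf 65}, 21 (1990).
\bibitem{edm} T.~S.~Roussy et al., Science {\bf 381}, 46 (2023).
\end{thebibliography}

\end{document}
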